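\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a nonlocal comparison principle]{A short proof of the comparison principle for nonlocal Hamilton--Jacobi equations with superlinear gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}.
We give a short, self-contained proof of the comparison principle of Ciomaga, L\^e, Ley and Topp for semicontinuous viscosity sub- and supersolutions of Hamilton--Jacobi equations with a superlinear Hamiltonian and an $x$-dependent L\'evy operator of arbitrary order. The hypotheses are unchanged. We evaluate the operator without truncation at the maximum point of the doubled function, and show that it contributes an error of size $o(1)(1+|p|)$, where $p$ is the gradient of the penalization. The Hamiltonian absorbs this error for every $p$, so no gradient bound is needed. The proof also covers Hamiltonians that grow like $|p|\log|p|$.

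\section{Introduction}\label{sec:intro}

This note concerns the comparison principle for the equation
\begin{equation}\label{eq:nHJ}
\lambda u-\I_xu(x)+H(x,Du)=0\quad\text{in }\R^N.
\end{equation}
Here $\lambda>0$, the Hamiltonian $H$ grows superlinearly in the gradient, and
\[
\I_xu(x)=\int_{\R^N}\big(u(x+z)-u(x)-\1_B(z)\,Du(x)\cdot z\big)\,\nu_x(dz)
\]
for a family of L\'evy measures $(\nu_x)_{x\in\R^N}$. A typical example is $H(x,p)=|p|^m-f(x)$ with $m>1$, together with $\nu_x(dz)=k(x)|z|^{-N-\sigma}dz$, where $\sigma\in(0,2)$ and $k\ge0$ is bounded, Lipschitz and allowed to vanish.

\smallskip
What is known about comparison depends on how $\nu_x$ varies with $x$. For operators in L\'evy--It\^o form, where all the $\nu_x$ are images of one measure, there is a general theory, due among others to Jakobsen and Karlsen~\cite{JK06} and to Barles and Imbert~\cite{BI08}. In that setting, Barles, Koike, Ley and Topp~\cite{BKLT15} treated superlinear Hamiltonians by comparing $\mu u$, rather than the subsolution $u$, with the supersolution, for $\mu<1$ close to $1$.

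\smallskip
For general families, Alvarez and Tourin~\cite{AT96} dealt with finite measures, Sayah~\cite{S91} with operators of order at most one, and Mou and \'Swi\k{e}ch~\cite{MS15} with solutions that have some regularity. Guillen, Mou and \'Swi\k{e}ch~\cite{GMS19} introduced the idea of coupling $\nu_x$ and $\nu_y$ by a transport plan. A framework based on couplings of operators is developed in~\cite{DFKN24}. Ciomaga, L\^e, Ley and Topp~\cite{CLLT24} combined couplings with the scaling $\mu u$. They obtained comparison for~\eqref{eq:nHJ} between semicontinuous functions, with no ellipticity and no restriction on the order. The regularity of the solutions is studied in the sequel~\cite{CLLT26}.

\smallskip
Our purpose is to give a simpler proof of their result, \cite[Theorem~2.8]{CLLT24}, which is restated below as Theorem~\ref{thm.comparison}. The original proof, the only one we know, estimates the nonlocal terms a first time to bound the gradient $\bar p$ of the penalization, and then a second time using that bound. Throughout, it carries a truncation radius $\delta$ and a localization parameter $\beta$. It takes seven lemmas, three propositions on couplings and an appendix. We keep the doubling of variables, the scaling, and the use of a coupling for small jumps and of the total variation for the others. Three changes remove most of the rest.

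First, the equation holds without truncation at a contact point, as is known from~\cite{A08,BI08,CS09}. The two integrands are then integrable and vanish at the origin, so they can be integrated directly against a coupling. The estimate reduces to the model computation for probability measures in~\cite[Section~1.1]{GMS19}, and the cross terms created by the truncation never appear.

Second, we do not bound $\bar p$. A single estimate shows that the difference of the nonlocal terms is at most
\[
o_\eps(1)\,(1+|\bar p|),
\]
where $\eps$ is the penalization parameter. This is no worse than the error caused by the $x$-dependence of $H$. The scaling produces a gain of order $(1-\mu)(1+|\bar p|^m)$, which absorbs both errors at once.

Third, we localize with a bump of fixed shape and height $\eps$, a device of Crandall, Evans and Lions~\cite{CEL84}. Its nonlocal contribution is $O(\eps)$. Since we never need $|\bar x-\bar y|^2/\eps\to0$ at the maximum point $(\bar x,\bar y)$, the same $\eps$ can serve for penalization and localization.

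\smallskip
The hypotheses and the theorem are stated in Section~\ref{sec:assumptions}. Section~\ref{sec:proof} contains the whole proof, which relies on no result from the papers cited above. Section~\ref{sec:extensions} records weaker hypotheses under which the same argument works. Results of~\cite{CLLT24} are numbered as in its arXiv version.

\section{Assumptions and main result}\label{sec:assumptions}

\subsection{Notations}

We write $B_r(x)$ for the open ball of center $x$ and radius $r$, and set $B_r=B_r(0)$ and $B=B_1$. A modulus is a function $\omega:\R_+\to\R_+$ with $\omega(s)\to\omega(0)=0$ as $s\to0$. For a Borel set $A$, a Borel function $w$ and $x,p\in\R^N$, we put
\[
\I[A](x,p,w)=\int_A\big(w(x+z)-w(x)-\1_B(z)\,p\cdot z\big)\,\nu_x(dz),
\]
and we omit $[A]$ when $A=\R^N$.

\subsection{Distances between L\'evy measures}

A L\'evy measure is a positive Borel measure on $\R^N$ that gives no mass to the origin and integrates $\min(1,|z|^2)$. Two such measures $\nu_1,\nu_2$ are finite on $B_r^c$, and $|\nu_1-\nu_2|(B_r^c)$ denotes the total variation of their difference on that set. Near the origin we use the distance of~\cite{FG10,GMS19}.

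\begin{definition}[Wasserstein distance]
Let $0<r\le1$. A \emph{coupling} of $\nu_1$ and $\nu_2$ on $B_r$ is a positive Borel measure $\gamma$ on $B_r\times B_r$, with $\gamma(\{(0,0)\})=0$, whose $i$-th marginal agrees with $\nu_i$ on $B_r\setminus\{0\}$ for $i=1,2$. We set
\[
W_2^2(\nu_1,\nu_2)(B_r)=\inf_\gamma\int|z_1-z_2|^2\,d\gamma(z_1,z_2),
\]
where the infimum runs over all such couplings.
\end{definition}

The marginals may put any mass, even infinite, at the origin. A function that vanishes there does not see this mass. Hence, by the definition of a marginal,
\begin{equation}\label{eq:marginal}
\int f(z_i)\,d\gamma(z_1,z_2)=\int_{B_r}f\,d\nu_i
\quad\text{if $f$ is $\nu_i$-integrable on $B_r$ and $f(0)=0$.}
\end{equation}

\subsection{Assumptions}

The hypotheses are those of~\cite{CLLT24}. The L\'evy measures $(\nu_x)_{x\in\R^N}$ satisfy the following.
\begin{itemize}
\item[(M1)] $C_\nu:=\sup_x\int_{\R^N}\min(1,|z|^2)\,\nu_x(dz)$ is finite.
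\item[(M2)] $\tau(R):=\sup_x\nu_x(B_R^c)$ tends to $0$ as $R\to\infty$.
\item[(M3)] For each $0<r<R$ there is a modulus $\omega_{R,r}$ such that, for all $x,y$,
\[
|\nu_x-\nu_y|(B_R\setminus B_r)\le\omega_{R,r}(|x-y|).
\]
\item[(M4)] There are $r_0\in(0,1)$ and a modulus $\theta$ such that, for all $r\in(0,r_0)$ and all $x,y$,
\[
W_2^2(\nu_x,\nu_y)(B_r)\le\theta(r)\,|x-y|.
\]
\end{itemize}
The Hamiltonian $H:\R^N\times\R^N\to\R$ satisfies the next two conditions, with a common exponent $m>1$.
\begin{itemize}
\item[(H1)] There are moduli $\omega_H^1,\omega_H^2$ such that, for all $x,y,p$ and all $|q|\le1$,
\[
H(y,p+q)-H(x,p)\le\omega_H^1(|x-y|)(1+|p|^m)+\omega_H^2(|q|)(1+|p|^{m-1}).
\]
\item[(H2)] There are $b_m,b_0,p_0>0$ and $\mu_0\in(0,1)$ such that, for all $\mu\in[\mu_0,1]$, all $x$ and all $|p|\ge p_0$,
\[
\mu H(x,\mu^{-1}p)-H(x,p)\ge(1-\mu)(b_m|p|^m-b_0).
\]
\end{itemize}
By (H1), $H$ is uniformly continuous on $\R^N\times B_L$ for every $L>0$. We do not assume that $H(\cdot,0)$ is bounded.

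\subsection{Main result}

\begin{definition}[Viscosity solution]
A bounded upper semicontinuous function $u$ is a \emph{viscosity subsolution} of~\eqref{eq:nHJ} if the following holds. Whenever $\phi\in C^2(\R^N)$, $\delta\in(0,1)$, and $u-\phi$ attains its maximum over $B_\delta(x)$ at $x$, the vector $p=D\phi(x)$ satisfies
\begin{equation}\label{eq:def}
\lambda u(x)-\I[B_\delta](x,p,\phi)-\I[B_\delta^c](x,p,u)+H(x,p)\le0.
\end{equation}
A \emph{viscosity supersolution} is a bounded lower semicontinuous function that satisfies the reverse inequality at minimum points.
\end{definition}

Only the values of $\phi$ on $B_\delta(x)$ matter, so requiring bounded test functions, as in~\cite{CLLT24}, gives the same notion.

\begin{theorem}[Comparison principle, \cite{CLLT24}]\label{thm.comparison}
Let $\lambda>0$, and assume \textup{(M1)--(M4)} and \textup{(H1)--(H2)}. If $u$ is a bounded upper semicontinuous viscosity subsolution of~\eqref{eq:nHJ} and $v$ is a bounded lower semicontinuous viscosity supersolution, then $u\le v$ in $\R^N$.
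\end{theorem}

\section{Proof of the comparison principle (Theorem~\ref{thm.comparison})}\label{sec:proof}

We begin by removing $\delta$ from the viscosity inequalities. The lemma is classical (see~\cite[Lemma~3.3]{CS09} and~\cite{A08,BI08}), and we include its proof.

\begin{lemma}[Evaluation at a contact point]\label{lem.point}
Let $\phi\in C^2(\R^N)$, let $u-\phi$ have a global maximum at $x$, and set $p=D\phi(x)$. Then the integral $\I(x,p,u)$ converges absolutely, and
\[
\lambda u(x)-\I(x,p,u)+H(x,p)\le0.
\]
The same holds for $v$ at a global minimum of $v-\phi$, with the inequality reversed.
\end{lemma}

\begin{proof}
Let $f$ be the integrand of $\I(x,p,u)$. On $B$ we have $f(z)\le\phi(x+z)-\phi(x)-p\cdot z\le C|z|^2$, and on $B^c$ we have $f\le2\|u\|_\infty$. So $f^+$ is $\nu_x$-integrable. Let $\delta\searrow0$ in~\eqref{eq:def}. The integral over $B_\delta$ tends to $0$. By monotone convergence for $f^+$ and $f^-$, the integral over $B_\delta^c$ tends to $\int f\,d\nu_x\in[-\infty,\infty)$. Therefore $\lambda u(x)+H(x,p)\le\int f\,d\nu_x$, which also rules out the value $-\infty$. The argument for $v$ is symmetric.
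\end{proof}

We now double the variables. Fix $\mu\in[\mu_0,1)$, and set $\bar u=\mu u$ and $M_\mu=\sup(\bar u-v)$. For $\eps>0$ let
\[
\Phi(x,y)=\bar u(x)-v(y)-\frac{|x-y|^2}{2\eps},
\qquad S=\sup\Phi\ge M_\mu.
\]
Fix, once and for all, a compactly supported $\chi\in C^2(\R^N)$ with $0\le\chi\le1=\chi(0)$. Choose $(x_0,y_0)$ with $\Phi(x_0,y_0)>S-\eps$, and put $\psi(y)=\eps\chi(y-y_0)$. Below, $C$ denotes constants independent of $\eps$, and $o_\eps(1)$ denotes quantities that tend to $0$ as $\eps\to0$.

The set where $\Phi(x,y)+\psi(y)>S$ contains $(x_0,y_0)$. It is bounded, because $y\in\operatorname{supp}\psi$ on this set and $\Phi\to-\infty$ as $|x-y|\to\infty$. So the upper semicontinuous function $\Phi(x,y)+\psi(y)$ attains a global maximum, larger than $S$, at some point $(\bar x,\bar y)$. Set
\[
\bar p=\frac{\bar x-\bar y}{\eps},\qquad\bar q=D\psi(\bar y),\qquad w=v-\psi.
\]
Comparing the maximum with $S$, and with the value at $(\bar y,\bar y)$, gives the first two of the bounds
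\begin{equation}\label{eq:basic}
\bar u(\bar x)-v(\bar y)\ge M_\mu-\eps,\qquad
|\bar x-\bar y|^2\le4\eps\|u\|_\infty,\qquad
|\bar q|+|\I(\bar y,\bar q,\psi)|\le C\eps.
\end{equation}
The third follows from (M1), since the integrand of $\I(\bar y,\bar q,\psi)$ is at most $C\eps\min(1,|z|^2)$ in absolute value.

Apply Lemma~\ref{lem.point} to $u$ at $\bar x$ with the test function $|x-\bar y|^2/(2\mu\eps)$, and multiply by $\mu$. Apply it to $v$ at $\bar y$ with the test function $\psi(y)-|\bar x-y|^2/(2\eps)$. This gives
\begin{align*}
\lambda\bar u(\bar x)-\I(\bar x,\bar p,\bar u)+\mu H(\bar x,\mu^{-1}\bar p)&\le0,\\
\lambda v(\bar y)-\I(\bar y,\bar p,w)-\I(\bar y,\bar q,\psi)+H(\bar y,\bar p+\bar q)&\ge0,
\end{align*}
where all the integrals converge absolutely. Subtracting and using~\eqref{eq:basic}, we find
\begin{equation}\label{eq:visc}
\lambda M_\mu+\mathcal H\le\T+C\eps,
\end{equation}
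where
\[
\mathcal H=\mu H(\bar x,\mu^{-1}\bar p)-H(\bar y,\bar p+\bar q),
\qquad
\T=\I(\bar x,\bar p,\bar u)-\I(\bar y,\bar p,w).
\]

\begin{lemma}[Estimate of the Hamiltonian difference]\label{lem.H}
There is $\kappa(\mu)$, independent of $\eps$ and tending to $0$ as $\mu\to1$, such that
\[
\mathcal H\ge\big((1-\mu)b_m-o_\eps(1)\big)(1+|\bar p|^m)-\kappa(\mu).
\]
\end{lemma}

\begin{proof}
By (H1) and~\eqref{eq:basic}, $H(\bar y,\bar p+\bar q)-H(\bar x,\bar p)\le o_\eps(1)(1+|\bar p|^m)$. It remains to show that, for all $x$ and $p$,
\[
\mu H(x,\mu^{-1}p)-H(x,p)\ge(1-\mu)b_m(1+|p|^m)-\kappa(\mu).
\]
For $|p|\ge p_0$ this is (H2). For $|p|<p_0$ the first term on the right is $O(1-\mu)$, and the left side equals
\[
\mu\big[H(x,\mu^{-1}p)-H(x,p)\big]-(1-\mu)H(x,p).
\]
By (H1), the bracket tends to $0$ as $\mu\to1$, uniformly on $\R^N\times B_{p_0}$. So it suffices to bound $H$ from above on that set.

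Given $(x,p)\in\R^N\times B_{p_0}$, let $x'$ maximize $u-\frac12|\cdot-x|^2$, and put $p'=x'-x$. Then $|p'|^2\le4\|u\|_\infty$. The integrand of $\I(x',p',u)$ is at most $|z|^2/2$ on $B$ and at most $2\|u\|_\infty$ on $B^c$, so Lemma~\ref{lem.point} gives
\[
H(x',p')\le\lambda\|u\|_\infty+(1+2\|u\|_\infty)C_\nu.
\]
With $L=p_0+2\|u\|_\infty^{1/2}$, the segment from $(x',p')$ to $(x,p)$ has length at most $2L$ and lies in $\R^N\times B_L$, where $H$ is uniformly continuous. Hence $H(x,p)-H(x',p')$ is bounded independently of $(x,p)$.
\end{proof}

\begin{lemma}[Estimate of the nonlocal difference]\label{lem.NL}
We have $\T\le o_\eps(1)(1+|\bar p|)$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the integrands of $\I(\bar x,\bar p,\bar u)$ and $\I(\bar y,\bar p,w)$. Both vanish at the origin. Since $(\bar x,\bar y)$ maximizes $\bar u(x)-w(y)-|x-y|^2/(2\eps)$, for all $z_1,z_2\in\R^N$ we have
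\[
\big[\bar u(\bar x+z_1)-\bar u(\bar x)\big]-\big[w(\bar y+z_2)-w(\bar y)\big]
\le\bar p\cdot(z_1-z_2)+\frac{|z_1-z_2|^2}{2\eps}.
\]
In particular,
\[
f(z_1)-g(z_2)\le\frac{|z_1-z_2|^2}{2\eps}\quad\text{on }B\times B,
\qquad\text{and}\qquad f\le g\quad\text{on }\R^N.
\]
Let $0<r\le1$. Integrating the first inequality against any coupling $\gamma$ of $\nu_{\bar x}$ and $\nu_{\bar y}$ on $B_r$, and using~\eqref{eq:marginal}, we get
\[
\int_{B_r}f\,d\nu_{\bar x}-\int_{B_r}g\,d\nu_{\bar y}\le\frac1{2\eps}\int|z_1-z_2|^2\,d\gamma.
\]
On $B_r^c$ the measures are finite, and the second inequality gives
\[
\int_{B_r^c}f\,d\nu_{\bar x}-\int_{B_r^c}g\,d\nu_{\bar y}\le\int_{B_r^c}f\,d(\nu_{\bar x}-\nu_{\bar y}).
\]
Add these, minimize over $\gamma$, and use $|f|\le2\|u\|_\infty+|\bar p|$:
\begin{equation}\label{eq:key}
\T\le\frac1{2\eps}W_2^2(\nu_{\bar x},\nu_{\bar y})(B_r)+\big(2\|u\|_\infty+|\bar p|\big)\,|\nu_{\bar x}-\nu_{\bar y}|(B_r^c).
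\end{equation}
Since $|\bar x-\bar y|/\eps=|\bar p|$, assumptions (M2)--(M4) now give, for $r<r_0$ and $R>1$,
\[
\frac{\T}{2\|u\|_\infty+1+|\bar p|}\le\theta(r)+2\tau(R)+\omega_{R,r}(|\bar x-\bar y|).
\]
The last term tends to $0$ with $\eps$, by~\eqref{eq:basic}. So the upper limit of the left side as $\eps\to0$ is at most $\theta(r)+2\tau(R)$. Letting $r\to0$ and $R\to\infty$ proves the lemma.
\end{proof}

To conclude, insert Lemmas~\ref{lem.H} and~\ref{lem.NL} into~\eqref{eq:visc}. Since $1+|\bar p|\le2(1+|\bar p|^m)$, we obtain
\[
\lambda M_\mu+\big((1-\mu)b_m-o_\eps(1)\big)(1+|\bar p|^m)\le\kappa(\mu).
\]
For $\eps$ small enough the second term is positive, whatever the size of $\bar p$. Hence $\lambda(\mu u-v)\le\kappa(\mu)$ in $\R^N$, and letting $\mu\to1$ gives $u\le v$.\hfill$\Box$

\begin{remark}
Most of the proof of Lemma~\ref{lem.H} deals with $|p|<p_0$, where (H2) gives no information. The proof of \cite[Lemma~3.2]{CLLT24} applies (H2) at $\bar p$ without separating this case. If (H2) holds for all $p$, as it does for $|p|^m-f(x)$ with $f$ bounded, the lemma is immediate with $\kappa(\mu)=(1-\mu)(b_m+b_0)$.
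\end{remark}

\section{Extensions}\label{sec:extensions}

The argument uses less than was assumed. Consider the following conditions.
\begin{itemize}
\item[(M$^*$)] For each $\eta>0$ there is $s>0$ such that, whenever $|x-y|\le s$, some $r\in(0,1]$ satisfies
\[
W_2^2(\nu_x,\nu_y)(B_r)\le\eta\,|x-y|
\qquad\text{and}\qquad|\nu_x-\nu_y|(B_r^c)\le\eta.
\]
\item[(H1$^*$)] There is a modulus $\omega$ such that, for all $x,y,p$ and all $|q|\le1$,
\[
H(y,p+q)-H(x,p)\le\omega(|x-y|+|q|)\,(1+|p|^m).
\]
\end{itemize}

\begin{theorem}[Comparison principle under weaker hypotheses]\label{thm.ext}
The conclusion of Theorem~\ref{thm.comparison} holds if $\lambda>0$, the measures satisfy \textup{(M1)} and \textup{(M$^*$)}, and $H$ satisfies \textup{(H1$^*$)} and \textup{(H2)} with a common exponent $m\ge1$.
\end{theorem}

\begin{proof}
Assumptions (M2)--(M4) were used only after~\eqref{eq:key}. Under (M$^*$), that inequality gives $\T\le2\eta(\|u\|_\infty+|\bar p|)$ as soon as $|\bar x-\bar y|\le s$, so Lemma~\ref{lem.NL} still holds. Assumption (H1) was used only for the first inequality in the proof of Lemma~\ref{lem.H} and for the uniform continuity of $H$ on $\R^N\times B_L$. Both follow from (H1$^*$). The final step requires only $m\ge1$.
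\end{proof}

\subsection{Lipschitz dependence in a transport distance}

Define $W_a$ as $W_2$ above, with cost $|z_1-z_2|^a$. Following~\cite{GMS19}, suppose that $W_a(\nu_x,\nu_y)(B)\le C|x-y|$ for some $a\in(1,2]$. Since $|z_1-z_2|\le2$ on $B\times B$,
\[
W_2^2(\nu_x,\nu_y)(B)\le2^{2-a}C^a|x-y|^a.
\]
If (M2) holds, and (M3) holds for $r=1$, then (M$^*$) holds with $r=1$. Thus Theorem~\ref{thm.ext} also contains \cite[Theorem~4.4]{CLLT24}.

\subsection{Hamiltonians of logarithmic superlinear growth}

Let $H(x,p)=|p|\log(1+|p|)-f(x)$, with $f$ bounded and uniformly continuous. Since $|D_pH|\le1+|p|$, condition (H1$^*$) holds with $m=1$. For $|p|\ge1$ and $\mu\in(0,1]$, the inequality $\log t\ge1-1/t$ gives
\[
\mu H(x,\mu^{-1}p)-H(x,p)
=|p|\log\frac{1+|p|/\mu}{1+|p|}+(1-\mu)f(x)
\ge(1-\mu)\Big(\frac{|p|}2-\|f\|_\infty\Big).
\]
So (H2) holds with $m=1$, and Theorem~\ref{thm.ext} applies. This Hamiltonian does not satisfy (H2) for any $m>1$.

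\end{document}
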